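\documentclass[10pt]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand\Fq{\mathbf F_q}
\newcommand\nn{\mathsf n}
\newcommand\OO{\mathcal O}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cN{\mathcal N}
\newcommand\eps{\varepsilon}
\newcommand\qb[2]{\genfrac[]{0pt}{}{#1}{#2}_q}
\newcommand\ip[1]{\langle #1\rangle}
\DeclareMathOperator\Tab{Tab}
\DeclareMathOperator\tr{tr}

\title[Two-Sided and Lagrangian Profiles]{Skew Tableaux, Two-Sided Subspace Profiles, and Profiles of Lagrangians}
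\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every linear operator $\Delta$ on a finite vector space, we count the subspaces $W$ for which all the sums $W+\dots+\Delta^jW$ and all the intersections $W\cap\dots\cap\Delta^{-j}W$ have prescribed dimensions. This refines the profile formulas of Prasad and Ram (regular diagonal operators) and of Ram (all operators), where only the sums are prescribed. In the regular diagonal case the answer is a sum over skew tableaux, and also over set partitions with cut blocks.

We also count maximal isotropic subspaces by profile under any element of a finite symplectic, orthogonal or unitary group, in terms of its unipotent character values. The first count is governed by the product of Hall--Littlewood functions and the second by their coproduct. For symplectic transformations with irreducible characteristic polynomial we obtain a product formula for every profile.
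\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper attaches a polynomial $b_{\alpha\beta}(q)$ to every pair of integer partitions $\alpha,\beta$ with the same number $k$ of parts. Rotate the Young diagram of $\alpha$ by a half turn and place it to the left of that of $\beta$. This produces a skew shape $\beta/\alpha^*$ with $k$ rows, and
\[
 b_{\alpha\beta}(q)=\frac1{[\alpha]!}\sum_{T\in\Tab(\beta/\alpha^*)}c_q(T).
\]
The sum is over standard tableaux, $[\alpha]!$ is the product of the $q$-factorials of the multiplicities of the parts of $\alpha$, and $c_q(T)$ is a product of $q$-integers. For straight shapes, $c_q(T)$ and $b_\lambda(q)=\sum_{T\in\Tab(\lambda)}c_q(T)$ were introduced by Prasad and Ram \cite{PR}. In Section~\ref{sec:cut} we extend their interlacing number to set partitions whose blocks are cut in two, and show that it generates $b_{\alpha\beta}(q)$.

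These polynomials arise from the following invariant of a subspace. Let $\Delta$ be a linear operator on $V=\Fq^n$.
\begin{definition}\label{def:profile}
For a subspace $W\subseteq V$, put $W_0=W$ and
\[
 W_{j+1}=W_j+\Delta W_j,\qquad W_{-j-1}=W_{-j}\cap\Delta^{-1}W_{-j}\qquad(j\ge0),
\]
where $\Delta^{-1}$ denotes preimage. The \emph{lower indices} $\alpha$ and \emph{upper indices} $\beta$ of $W$ are the partitions whose conjugates are given by
\[
 \alpha'_j=\dim W_{1-j}/W_{-j},\qquad \beta'_j=\dim W_j/W_{j-1}\qquad(j\ge1).
\]
The \emph{two-sided profile} of $W$ is $(m;\alpha,\beta)$, where $m=\dim W$. Its \emph{profile} is the partition $(m,\beta'_1,\beta'_2,\dots)$.
\end{definition}
Bender, Coley, Robbins and Rumsey \cite{BCRR} asked for the number of subspaces with a given profile. The main theorem of \cite{PR} is the answer when $\Delta$ is regular diagonal, that is, has $n$ distinct eigenvalues in $\Fq$. Ram and Schlosser \cite{RS} treated diagonalizable operators, and Ram \cite{Ram1} settled the general case: the number of subspaces with profile $\lambda'$ is
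\begin{equation}\label{eq:ram}
 \ip{F_\Delta,\,h_{n-|\lambda|}G_\lambda},\qquad
 G_\lambda:=(-1)^{|\lambda|-l(\lambda)}q^{\nn(\lambda)-\binom{l(\lambda)}2}\omega P_\lambda.
\end{equation}
Here $P_\lambda=P_\lambda(x;q)$ is the Hall--Littlewood function, $\nn(\lambda)=\sum(i-1)\lambda_i$, and $\ip{\,,}$ is the Hall scalar product. The symmetric function $F_\Delta$ is defined by letting $\ip{F_\Delta,h_{\nu_1}h_{\nu_2}\cdots}$ be the number of $\Delta$-invariant flags with successive quotients of dimensions $\nu_1,\nu_2,\dots$. Ram \cite{Ram2} has also counted subspaces by their lower indices together with the similarity class of $\Delta$ on their largest invariant subspace.

Each of these results concerns one half of the chain $(W_j)$. Our first main result is the joint distribution of the two halves. Define structure constants by
\[
 P_\alpha P_\beta=\sum_\gamma f^\gamma_{\alpha\beta}(q)P_\gamma,\qquad
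 P_\lambda(x,y)=\sum_{\alpha,\beta}d^\lambda_{\alpha\beta}(q)P_\alpha(x)P_\beta(y).
\]
The lower and upper indices of a subspace have the same number $k$ of parts. For every $\Delta$, the number of subspaces with two-sided profile $(m;\alpha,\beta)$ is (see Theorem~\ref{thm:A})
\begin{equation}\label{eq:A}
\begin{gathered}
 \sigma_\Delta(m;\alpha,\beta)=\ip{F_\Delta,\,h_{m-|\alpha|}\,h_{n-m-|\beta|}\,G_{\alpha\beta}},\\
 G_{\alpha\beta}:=\sum_{l(\gamma)=k}q^{\nn(\alpha)+\nn(\beta)-\nn(\gamma)}f^\gamma_{\alpha\beta}(q)\,G_\gamma.
\end{gathered}
\end{equation}
The numbers \eqref{eq:ram} are the sums of these over $\alpha$. The proof, in Section~\ref{sec:two}, uses vector bundles on the projective line, whose relation to profiles goes back to Martin and Hermann \cite{MH}.

The polynomials $b_{\alpha\beta}(q)$ thus specialize in the following ways.
\begin{enumerate}
\item At $q=1$ they count cut set partitions of shape $(\alpha,\beta)$ (Theorem~\ref{thm:stat}).
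\item At $q=0$ they count standard tableaux of shape $\beta/\alpha^*$.
\item For $\alpha=(1^k)$ they are the polynomials $b_{\beta+(1^k)}(q)$ of \cite{PR}.
\item At prime powers they give $\sigma_\Delta(m;\alpha,\beta)$ for regular diagonal $\Delta$, up to an explicit factor (Corollary~\ref{cor:diag}).
\end{enumerate}

In Section~\ref{sec:iso} we pass to the other classical groups. Let $\Delta$ be an isometry of a symplectic, orthogonal or unitary space over $\Fq$ of Witt index $n$. Our second main result (Theorem~\ref{thm:B}) is that the number of maximal isotropic subspaces with lower indices $\lambda$ is $\ip{\cF_\Delta,h_{n-|\lambda|}(x,y)\,\cG_\lambda}$, where
\begin{equation}\label{eq:B}
 \cG_\lambda:=(-1)^{|\lambda|-l(\lambda)}q^{\nn(\lambda)}
 \sum_{l(\alpha)+l(\beta)=l(\lambda)}\frac{z^{l(\alpha)}(-1)^{l(\beta)}}{q^{l(\alpha)l(\beta)}}\,
 d^\lambda_{\alpha\beta}(q)\,\omega P_\alpha(x)\,\omega P_\beta(y).
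\end{equation}
The number $z$ depends only on the type of the form. The function $\cF_\Delta$ records the values at $\Delta$ of the unipotent principal series characters, just as $F_\Delta$ does for the general linear group. For a Lagrangian subspace $W=W^\perp$, taking orthogonal complements shows that the lower and upper indices agree. So this counts the Lagrangians with profile $(n,\lambda'_1,\lambda'_2,\dots)$.

When $\Delta\in\mathrm{Sp}_{2n}(\Fq)$ has irreducible characteristic polynomial, the sum collapses. For $\mu\vdash n$, the number of Lagrangians with profile $(n,\mu_1,\mu_2,\dots)$ is then
\begin{equation}\label{eq:prod}
 (q^n+1)\,q^{\binom{\mu_1}2}\prod_{j\ge2}q^{\mu_j^2-\mu_j}\qb{\mu_{j-1}}{\mu_j}
\end{equation}
(Corollary~\ref{cor:irr}). This is a symplectic counterpart of a formula in \cite{BCRR}.

The closest earlier work here is that of Hayata and Tsushima \cite{HT}, who obtained \eqref{eq:prod} for rectangular $\mu$, along with a semilinear version. As they do, we write the count as a trace in the Hecke algebra of type $B$. They evaluate the trace by an identity for a power of a block rotation, which needs blocks of equal size. We instead set $q=1/p$, where the trace becomes a character integral on $\mathrm{GL}_n(\mathbf Q_p)$. This handles all profiles and all types of form together.

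\section{Cut set partitions}\label{sec:cut}
\subsection{Skew tableaux}
A \emph{signature} of length $k$ is a weakly decreasing sequence $\lambda\in\mathbf Z^k$. A partition with $k$ parts is regarded as one. Define $|\lambda|$ and $\nn(\lambda)$ as for partitions, let $m_d(\lambda)$ be the multiplicity of $d$ in $\lambda$, and put
\[
 \lambda^*=(-\lambda_k,\dots,-\lambda_1),\qquad
 [\lambda]!=\prod_{d\in\mathbf Z}[m_d(\lambda)]_q!,\qquad
 \varphi_\lambda(q)=(1-q)^k[\lambda]!.
\]
Let $\alpha,\beta$ be partitions with $k$ parts, and let $N=|\alpha|+|\beta|$. The cells of $\beta/\alpha^*$ are the pairs $(i,j)$ with $1\le i\le k$ and $\alpha^*_i<j\le\beta_i$.
\begin{definition}
Given $T\in\Tab(\beta/\alpha^*)$, set $T_{ij}=-\infty$ for $j\le\alpha^*_i$ and $T_{ij}=\infty$ for $j>\beta_i$. Put
\[
 c_{ij}(T)=\#\{i'\mid i\le i'\le k,\ T_{i',j-1}<T_{ij}\},\qquad
 c_q(T)=\prod_{(i,j)\in\beta/\alpha^*}[c_{ij}(T)]_q.
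\]
\end{definition}
A standard tableau is a chain of signatures growing from $\alpha^*$ to $\beta$ one cell at a time. If $\eta$ is the signature to which the cell $(i,j)$ is added, then
\begin{equation}\label{eq:cij}
 c_{ij}(T)=m_{j-1}(\eta).
\end{equation}

\subsection{The interlacing statistic}
\begin{definition}
A \emph{cut partition} $\cA$ of $[N]$ is a set partition in which each block is divided into a non-empty initial segment and a non-empty final segment. It has shape $(\alpha,\beta)$ if the sizes of the initial segments are the parts of $\alpha$, and the sizes of the final segments are the parts of $\beta$.

In a block whose segments have sizes $a$ and $b$, give the $r$th smallest element \emph{level} $r-a$. Adjoin $-\infty$ at level $-a$ and $\infty$ at level $b+1$. For $-a\le j\le b$, the \emph{$j$th arc} of the block joins its points of levels $j$ and $j+1$. An \emph{interlacing} is a pair of $j$th arcs $(x,y)$ and $(x',y')$, for the same $j$, with $x<x'<y<y'$. Let $v(\cA)$ be the number of interlacings.
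\end{definition}
\begin{example}
The cut partition with blocks $13/5$ and $2/46$ has shape $((2,1),(2,1))$. Its interlacings are $\{(-\infty,2),(1,3)\}$, $\{(2,4),(3,5)\}$ and $\{(4,6),(5,\infty)\}$.
\end{example}
If $\alpha=(1^k)$, the cuts carry no information and $v$ is the statistic of \cite{PR}. The next proof adapts an argument given there.
\begin{theorem}\label{thm:stat}
We have $b_{\alpha\beta}(q)=\sum_\cA q^{v(\cA)}$, summed over the cut partitions of $[N]$ of shape $(\alpha,\beta)$.
\end{theorem}
\begin{proof}
Take points $o_1<\dots<o_k<1$ and give $o_i$ level $\alpha^*_i$. An \emph{anchoring} of $\cA$ replaces the $k$ copies of $-\infty$ bijectively by these points, preserving levels. The only new interlacings are the pairs $(o_i,y),(o_{i'},y')$ of the same level with $i<i'$ and $y<y'$. So the anchorings of $\cA$ have total weight $[\alpha]!\,q^{v(\cA)}$.

An anchored partition is built from the $k$ chains $\{o_i\}$ by appending $1,\dots,N$ in turn. The sorted list $\eta$ of the levels of the last points of the chains grows from $\alpha^*$ to $\beta$, and so defines a standard tableau $T$. For a given $T$, the entry $y=T_{ij}$ may be appended to any last point $x$ of level $j-1$. By \eqref{eq:cij} there are $c_{ij}(T)$ such points. If $x$ is the $r$th largest, then exactly $r-1$ arcs $(x',y')$ of that level satisfy $x<x'<y<y'$, namely those that will leave the larger last points. Each interlacing is counted once in this way. Hence the anchored partitions with tableau $T$ have total weight $c_q(T)$.
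\end{proof}

\section{Hall--Littlewood functions}
\subsection{Skew functions}
We follow the notation of \cite[Ch.~III]{Mac}, with parameter $t=q$. Thus $Q_\gamma=\varphi_\gamma(q)P_\gamma$ for a partition $\gamma$. The rule $P_{\lambda+(1^k)}=x_1\cdots x_kP_\lambda$ extends $P_\lambda(x_1,\dots,x_k)$ to signatures of length $k$, giving a basis of the symmetric Laurent polynomials. Write $[P_\lambda]$ for coefficient extraction in this basis.

Suppose $\nu$ is obtained from $\lambda$ by lowering $r_d$ of the entries equal to $d$ by one, for each $d$, where $\sum r_d=r$. The Pieri rule \cite[III~(3.2)]{Mac} says that
\begin{equation}\label{eq:pieri}
 [P_\lambda](e_rP_\nu)=\prod_d\qb{m_d(\lambda)}{r_d},
\end{equation}
and that the coefficient is zero for all other $\nu$.

Put $Q_{\lambda/\nu}=\sum_\gamma[P_\lambda](P_\gamma P_\nu)\,Q_\gamma$, summed over partitions with at most $k$ parts. For a symmetric function $g$, the coefficient of $P_\gamma$ in the plethystic substitution $g[(1-q)X]$ is $\ip{g,Q_\gamma}$ \cite[III.4]{Mac}. Therefore
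\begin{equation}\label{eq:skew}
 \ip{g,Q_{\lambda/\nu}}=[P_\lambda]\bigl(g[(1-q)X]\,P_\nu\bigr).
\end{equation}
\begin{lemma}\label{lem:skew}
For partitions $\alpha,\beta$ with $k$ parts and $N=|\alpha|+|\beta|$,
\[
 G_{\alpha\beta}=(-1)^{N-k}q^{\nn(\alpha)+\nn(\beta)-\binom k2}\,\omega Q_{\alpha/\beta^*}/\varphi_\alpha(q).
\]
\end{lemma}
\begin{proof}
We may assume $0<q<1$. The polynomials $P_\lambda(x_1,\dots,x_k)$ are orthogonal on the torus $|x_i|=1$ for the weight $\prod_{i\ne j}(x_j-x_i)/(x_j-qx_i)$, with squared norms proportional to $1/\varphi_\lambda(q)$ \cite[\S10]{Mac2}. On the torus, $P_{\beta^*}$ is the complex conjugate of $P_\beta$. So for every signature $\gamma$,
\[
 [P_\alpha](P_\gamma P_{\beta^*})/\varphi_\alpha(q)=[P_\gamma](P_\alpha P_\beta)/\varphi_\gamma(q).
\]
The right side vanishes unless $\gamma_k>0$, since $x_1\cdots x_k$ divides $P_\alpha$. Hence $Q_{\alpha/\beta^*}/\varphi_\alpha(q)=\sum_{l(\gamma)=k}f^\gamma_{\alpha\beta}(q)P_\gamma$, which is the assertion.
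\end{proof}

\subsection{Three specializations}
\begin{proposition}\label{prop:p1}
$\ip{p_1^N,G_{\alpha\beta}}=(q-1)^{N-k}q^{\nn(\alpha)+\nn(\beta)-\binom k2}\,b_{\alpha\beta}(q)$.
\end{proposition}
\begin{proof}
By \eqref{eq:pieri}, $e_1\cdot[\eta]!P_\eta=\sum_j[m_{j-1}(\eta)]_q\,[\eta^j]!P_{\eta^j}$, where $\eta^j$ is $\eta$ with a cell added in column $j$. Iterating and using \eqref{eq:cij} gives $[P_\beta](e_1^NP_{\alpha^*})=[\beta]!\,b_{\alpha\beta}(q)$. By \eqref{eq:skew}, $\ip{p_1^N,Q_{\beta/\alpha^*}}=(1-q)^{N-k}\varphi_\beta(q)b_{\alpha\beta}(q)$. Now apply Lemma~\ref{lem:skew} to $G_{\beta\alpha}$, which equals $G_{\alpha\beta}$.
\end{proof}
On a space of dimension $N$, the function $F_\Delta$ is $p_1^N$ when $\Delta$ is regular diagonal, $h_N$ when $\Delta$ is regular nilpotent, and $p_N$ when $\Delta$ has irreducible characteristic polynomial. Let $\lambda\vdash N$ have $k$ parts and conjugate $\mu$. In view of \eqref{eq:ram}, the formulas of \cite{PR} and \cite{BCRR} for these operators read
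\begin{equation}\label{eq:known}
\begin{gathered}
 \ip{p_1^N,G_\lambda}=(q-1)^{N-k}q^{\nn(\lambda)-\binom k2}b_\lambda(q),\\
 \ip{h_N,G_\lambda}=r_\lambda,\qquad \ip{p_N,G_\lambda}=\frac{q^N-1}{q^k-1}\,q^{k-N}r_\lambda,
\end{gathered}
\end{equation}
where
\begin{equation}\label{eq:r}
\begin{split}
 r_\lambda:=\prod_{j\ge2}q^{\mu_j^2}\qb{\mu_{j-1}}{\mu_j}
 &=q^{2\nn(\lambda)+N-k^2}\frac{[k]_q!}{[\lambda]!}\\
 &=q^{\nn(\lambda)+N-k^2}P_\lambda(1,q,\dots,q^{k-1}).
\end{split}
\end{equation}
The last equality is \cite[III.2, Ex.~1]{Mac}.
\begin{example}\label{eg:b}
In two variables, $P_{(2,1)}^2=P_{(4,2)}+(1+q)P_{(3,3)}$. So for $\alpha=\beta=(2,1)$,
\[
 b_{\alpha\beta}(q)=b_{(4,2)}(q)+(1+q)b_{(3,3)}(q)=14+14q+6q^2+q^3.
\]
There are $14$ standard tableaux of shape $(4,3)/(1)$ and $35$ cut partitions of shape $(\alpha,\beta)$.
\end{example}

\section{Two-sided profiles of subspaces}\label{sec:two}
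\subsection{Existence of universal formulas}
The operator $\Delta$ induces maps $W_j/W_{j-1}\to W_{j+1}/W_j$, which are injective for $j\le0$ and surjective for $j\ge0$. So the indices $\alpha,\beta$ of Definition~\ref{def:profile} are well defined and have the same number of parts.

We use a consequence of the recursion of Chen and Tseng \cite[Lemma~2.7]{CT}, recorded in \cite[\S4.1]{PR} and \cite[\S2]{Ram1}. Consider chains of subspaces $(U_j)$ with $U_j+\Delta U_j\subseteq U_{j+1}$, in which every $\dim U_j$ and every $\dim(U_j\cap\Delta^{-1}U_j)$ is prescribed. For fixed $q$ and $n$, the number of such chains is a linear function of $F_\Delta$.
\begin{lemma}\label{lem:univ}
For fixed $q,n,m,\alpha,\beta$, the number $\sigma_\Delta(m;\alpha,\beta)$ is a linear function of $F_\Delta$.
\end{lemma}
\begin{proof}
The two-sided profile prescribes the numbers $d_j=\dim W_j$. Take chains $(U_j)_{|j|\le n}$ as above with $\dim U_j=d_j$, and with $\dim(U_j\cap\Delta^{-1}U_j)$ equal to $d_{j-1}$ for $j\le0$ and to $2d_j-d_{j+1}$ for $j\ge0$. Since $\dim(U+\Delta U)+\dim(U\cap\Delta^{-1}U)=2\dim U$ for every subspace $U$, these conditions force $U_j=(U_0)_j$. So such chains correspond to the subspaces being counted.
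\end{proof}

\subsection{Counting subspaces by two-sided profile}
Call $W_{-n}$ the \emph{core} of $W$ and $W_n$ its \emph{hull}. They are the largest invariant subspace inside $W$ and the smallest one containing it.
\begin{theorem}\label{thm:A}
Let $\Delta$ be any linear operator on $\Fq^n$, and let $\alpha,\beta$ be partitions with $k$ parts. If $C\subseteq H$ are invariant subspaces with $\dim H/C=|\alpha|+|\beta|$, then the number of subspaces with core $C$, hull $H$ and indices $\alpha,\beta$ is $\ip{F_{\Delta|H/C},G_{\alpha\beta}}$. Consequently,
\[
 \sigma_\Delta(m;\alpha,\beta)=\ip{F_\Delta,\,h_{m-|\alpha|}\,h_{n-m-|\beta|}\,G_{\alpha\beta}}.
\]
\end{theorem}
The theorem will follow from a count of subspaces equipped with a basis of Krylov type. For $u=(u_1,\dots,u_k)\in V^k$, let $W(u)$ be the span of the vectors $\Delta^ru_i$ with $0\le r<\alpha_i$.
\begin{lemma}\label{lem:frames}
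If $W$ has core $0$ and lower indices $\alpha$, then the number of $u\in V^k$ with $W(u)=W$ is
\[
 (-1)^k\varphi_\alpha(q)\,q^{\binom k2+(k-1)|\alpha|-2\nn(\alpha)}.
\]
\end{lemma}
\begin{proof}
The map $\Delta^{j-1}$ embeds $W_{1-j}/W_{-j}$ in $W/W_{-1}$. The images $E_j$ decrease with $j$, and $\dim E_j=\alpha'_j$. We claim that $W(u)=W$ if and only if $u_i\in W_{1-\alpha_i}$ for each $i$ and the classes $\bar u_i$ of $\Delta^{\alpha_i-1}u_i$ form a basis of $W/W_{-1}$.

If $W(u)=W$, then $u_i\in W_{1-\alpha_i}$ and $\Delta^ru_i\in W_{-1}$ for $r<\alpha_i-1$. So the $\bar u_i$ span the $k$-dimensional space $W/W_{-1}$. Conversely, under the stated conditions the $\bar u_i$ with $\alpha_i\ge j$ form a basis of $E_j$. The corresponding vectors $\Delta^{\alpha_i-j}u_i$ then give a basis of $W_{1-j}/W_{-j}$ for each $j$, and so $W(u)=W$.

Choosing $\bar u_i\in E_{\alpha_i}$ for $i=1,\dots,k$ in turn gives
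\[
 \prod_i\bigl(q^{\dim E_{\alpha_i}}-q^{i-1}\bigr)=(-1)^k\varphi_\alpha(q)q^{\binom k2}
\]
possibilities. Each $\bar u_i$ comes from $|W_{-\alpha_i}|$ vectors $u_i$, and
\[
 \sum_i\dim W_{-\alpha_i}=\sum_{i'<i}(\alpha_{i'}-\alpha_i)=(k-1)|\alpha|-2\nn(\alpha).\qedhere
\]
\end{proof}

\subsection{Vector bundles on the projective line}
For a signature $\lambda$ of length $k$, let $\OO(\lambda)=\bigoplus_i\OO(\lambda_i\infty)$, a vector bundle on $\mathbf P^1$ over $\Fq$. Its global sections are the $k$-tuples of polynomials in $t$ whose $i$th entry has degree at most $\lambda_i$. By the Birkhoff--Grothendieck theorem, each bundle of rank $k$ is isomorphic to exactly one $\OO(\nu)$.

Letting $t$ act by $\Delta$ makes $V$ a torsion sheaf supported away from $\infty$. A morphism $\OO(\lambda)\to V$ is then the same as a tuple $u\in V^k$. Let $S_\Delta(\lambda,\nu)$ be the number of surjective morphisms $\OO(\lambda)\to V$ with kernel isomorphic to $\OO(\nu)$.
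\begin{lemma}\label{lem:kernel}
Suppose $n=|\alpha|+|\beta|$. The subspace $W(u)$ has core $0$, hull $V$ and indices $\alpha,\beta$ if and only if $u:\OO(\alpha)\to V$ is surjective with kernel isomorphic to $\OO(\beta^*)$.
\end{lemma}
\begin{proof}
Put $W=W(u)$. Its hull is $V$ exactly when $u$ is surjective. Assume this, and let the kernel be isomorphic to $\OO(\nu)$. For $j\ge0$, the space $W_j$ is spanned by the $\Delta^ru_i$ with $r<\alpha_i+j$. It is therefore the image of the global sections of $\OO(\alpha)\otimes\OO(j-1)$, and
\[
 \dim W_j=|\alpha|+jk-\sum_i\max(\nu_i+j,0)=|\alpha|+\sum_i\min(j,-\nu_i).
\]
If $W$ has core $0$ and indices $\alpha,\beta$, this equals $|\alpha|+\sum_i\min(j,\beta_i)$ for all $j\ge0$. The case $j=0$ gives $\nu_i\le0$ for all $i$, and the remaining cases give $\nu=\beta^*$.

Conversely, if $\nu=\beta^*$, then $W$ has upper indices $\beta$ and $\dim W_1=|\alpha|+k$. So the vectors $\Delta^ru_i$ with $r\le\alpha_i$ are independent. By induction on $j$, those with $r<\alpha_i-j$ form a basis of $W_{-j}$. Hence $W$ has core $0$ and lower indices $\alpha$.
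\end{proof}
The next proposition is a form of the known action of torsion sheaves in the Hall algebra of $\mathbf P^1$; see Baumann and Kassel \cite{BK} and Alvarenga and Mo\c co \cite{AM}. We prove the version that we need.
\begin{proposition}\label{prop:hecke}
If $\Delta$ is nilpotent, then
\[
 S_\Delta(\lambda,\nu)=(-1)^nq^{(k-1)n-\nn(\lambda)+\nn(\nu)}\ip{F_\Delta,\omega Q_{\lambda/\nu}}.
\]
\end{proposition}
\begin{proof}
For a partition $\kappa$, let $N_\kappa(\lambda,\nu)$ be the number of subsheaves of $\OO(\lambda)$ isomorphic to $\OO(\nu)$ with quotient isomorphic to $\bigoplus_i\Fq[t]/(t^{\kappa_i})$. Counting chains of two subsheaves shows that the matrices $N_\kappa$ multiply like the basis elements of the classical Hall algebra. By \cite[III~(3.4)]{Mac}, the assignment $q^{-\nn(\kappa)}P_\kappa(x;q^{-1})\mapsto N_\kappa$ is therefore a homomorphism from the ring of symmetric functions. A second homomorphism sends a function $g$ of degree $r$ to the matrix with entries
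\[
 q^{(k-1)r-\nn(\lambda)+\nn(\nu)}[P_\lambda](gP_\nu).
\]
We show that the two agree on the generators $q^{-\binom r2}e_r$, which correspond to $\kappa=(1^r)$.

A subsheaf with this quotient consists of the sections whose value at $t=0$ lies in the null space of an $r\times k$ reduced row echelon matrix of rank $r$. Let $I$ be the set of pivots. A constant upper unitriangular matrix carries the null space to the subspace where the coordinates in $I$ vanish. Such a matrix is an automorphism of $\OO(\lambda)$, because $\lambda$ is weakly decreasing. So $\nu$ is obtained by lowering $\lambda_i$ by one for $i\in I$ and sorting.

There are $q^{a(I)}$ echelon matrices with pivots $I$, where $a(I)=\#\{i<j\mid i\in I,\ j\notin I\}$. Suppose $I$ is to contain $r_d$ of the positions where $\lambda$ equals $d$. The sum of $q^{a(I)}$ over these sets is $q^{a(I_0)}\prod_d\qb{m_d(\lambda)}{r_d}$, where $I_0$ takes the last $r_d$ such positions for each $d$. Finally,
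\[
 a(I_0)=\sum_{i\in I_0}(k-i)-\binom r2=(k-1)r-\nn(\lambda)+\nn(\nu)-\binom r2.
\]
By \eqref{eq:pieri}, the two homomorphisms are equal.

Let $\Delta$ have Jordan type $\kappa$. Its centralizer has order $q^{n+2\nn(\kappa)}\varphi_\kappa(q^{-1})$ \cite[II~(1.6)]{Mac}, and $S_\Delta$ is $N_\kappa$ times this number. So $S_\Delta$ is the image of $g=q^{n+\nn(\kappa)}Q_\kappa(x;q^{-1})$. On the other hand, $F_\Delta$ is the modified Hall--Littlewood function $q^{\nn(\kappa)}Q_\kappa[X/(1-q^{-1});q^{-1}]$ (see \cite[\S2]{Ram1}). Hence
\[
 g=F_\Delta[(q-1)X]=(-1)^n(\omega F_\Delta)[(1-q)X],
\]
and \eqref{eq:skew} finishes the proof.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Passing from $W$ to $W/C\subseteq H/C$ preserves the indices. So for the first assertion we may take $C=0$, $H=V$ and $k\ge1$, and must show that $\sigma_\Delta(|\alpha|;\alpha,\beta)=\ip{F_\Delta,G_{\alpha\beta}}$. By Lemma~\ref{lem:univ}, both sides are linear in $F_\Delta$. The modified Hall--Littlewood functions form a basis, so we may assume that $\Delta$ is nilpotent.

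By Lemma~\ref{lem:kernel}, the count is $S_\Delta(\alpha,\beta^*)$ divided by the number in Lemma~\ref{lem:frames}. Since $\nn(\beta^*)=\nn(\beta)-(k-1)|\beta|$, Proposition~\ref{prop:hecke} shows that the quotient is
\[
 (-1)^{n-k}q^{\nn(\alpha)+\nn(\beta)-\binom k2}\ip{F_\Delta,\omega Q_{\alpha/\beta^*}}/\varphi_\alpha(q).
\]
This is $\ip{F_\Delta,G_{\alpha\beta}}$ by Lemma~\ref{lem:skew}.

For the second assertion, sum over invariant subspaces $C\subseteq H$ with $\dim C=i:=m-|\alpha|$ and $\dim V/H=j:=n-m-|\beta|$. The identity $\sum_{C,H}\ip{F_{\Delta|H/C},g}=\ip{F_\Delta,h_i\,g\,h_j}$ holds for $g=h_\nu$ by the definition of $F_\Delta$, and hence for all $g$.
\end{proof}

\subsection{Special operators}
\begin{corollary}\label{cor:diag}
Let $\alpha,\beta$ have $k\ge1$ parts, let $N=|\alpha|+|\beta|$, and suppose $|\alpha|\le m\le n-|\beta|$. Then $\sigma_\Delta(m;\alpha,\beta)$ equals
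\begin{enumerate}
\item $\binom nN\binom{n-N}{m-|\alpha|}(q-1)^{N-k}q^{\nn(\alpha)+\nn(\beta)-\binom k2}\,b_{\alpha\beta}(q)$ if $\Delta$ is regular diagonal;
\item $q^{k^2}r_\alpha r_\beta$ if $\Delta$ is regular nilpotent;
\item $\frac{q^n-1}{q^k-1}\,q^{k^2+k-n}r_\alpha r_\beta$ if $\Delta$ has irreducible characteristic polynomial and $N=n$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Proposition~\ref{prop:p1}; the binomial coefficients count the pairs $C\subseteq H$. By \eqref{eq:known} and \eqref{eq:r},
\[
 \ip{h_N,G_{\alpha\beta}}=q^{\nn(\alpha)+\nn(\beta)+N-k^2}(P_\alpha P_\beta)(1,q,\dots,q^{k-1})=q^{k^2}r_\alpha r_\beta.
\]
This gives (2). It also gives (3), since $\ip{p_N,G_\gamma}/\ip{h_N,G_\gamma}$ depends only on $N$ and $l(\gamma)$.
\end{proof}
\begin{example}
For a regular diagonal operator on $\Fq^6$, the formula of \cite{PR} gives $q(q-1)^3(16+24q+14q^2+5q^3+q^4)$ subspaces with profile $(3,2,1)$. Of these,
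\[
 6q(q-1)^3(5+4q+q^2)\quad\text{and}\quad q(q-1)^4(14+14q+6q^2+q^3)
\]
have lower indices $(1,1)$ and $(2,1)$ respectively (see Example~\ref{eg:b}).
\end{example}

\section{Profiles of maximal isotropic subspaces}\label{sec:iso}
\subsection{Counting isotropic subspaces by profile}
From now on $V$ is a vector space over $\Fq$ with a nondegenerate alternating, quadratic or Hermitian form of Witt index $n$. \emph{Isotropic} means totally isotropic, or totally singular in the quadratic case. Each isotropic subspace of dimension $n-1$ lies in $z+1$ maximal ones, where $z$ is as follows.
\[
\begin{array}{c|cccccc}
 \text{Group}&\mathrm O^+_{2n}&\mathrm U_{2n}&\mathrm{Sp}_{2n}&\mathrm O_{2n+1}&\mathrm U_{2n+1}&\mathrm O^-_{2n+2}\\\hline
 z&1&q^{1/2}&q&q&q^{3/2}&q^2
\end{array}
\]
Let $\Delta$ be an isometry or, more generally, a semilinear bijection of $V$ that permutes the isotropic subspaces. Lower indices are defined as before.

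The group of signed permutations of $[n]$ is generated by $s_0=(1,-1)$ and the transpositions $s_i=(i,i+1)$. Its length function is $\ell(w)=\operatorname{inv}(w)+\sum_{w(i)<0}|w(i)|$. The affine Hecke algebra $\widehat H_n$ is the complex algebra with invertible generators $\tau_0,\dots,\tau_{n-1}$, subject to the braid relations satisfied by the $s_i$ and to
\[
 (\tau_i-1)(\tau_i+q^{-1})=0\qquad(i\ge1).
\]
Let $\tau_w$ be the product of generators along a reduced word for $w$. The Hecke algebra $H_n$ of type $B$ is the quotient by $(\tau_0-1)(\tau_0+z^{-1})=0$. The elements $\tau_1,\dots,\tau_{n-1}$ generate the Hecke algebra $H(S_n)$, whose simple modules are the Specht modules $S^\xi$.

We use Hoefsmit's description of $H_n$ for real $q,z>0$ \cite[\S10.1]{GP}. The algebra is semisimple. Its simple modules $S^{\xi,\eta}$, with $|\xi|+|\eta|=n$, have bases indexed by standard bitableaux, in which the matrices of the $\tau_i$ are rational in $q$ and $z$. The elements $Y_1=\tau_0$ and $Y_{i+1}=\tau_iY_i\tau_i$ act diagonally. If $i$ lies in a cell of content $c$, the eigenvalue of $Y_i$ is
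\begin{equation}\label{eq:JM}
 q^{1-i+c}\ \text{ for a cell of }\xi,\qquad -z^{-1}q^{1-i+c}\ \text{ for a cell of }\eta.
\end{equation}
On the span of the bitableaux with $1,\dots,|\xi|$ in $\xi$, the $\tau_i$ with $i\ne0,|\xi|$ act as on $S^\xi\otimes S^\eta$.

Let $\mathcal B$ be the set of flags $L^0\supset\dots\supset L^n=0$ of isotropic subspaces with $\dim L^i=n-i$. For $L,M\in\mathcal B$ there are mutually orthogonal hyperbolic pairs $(v_i,v_{-i})$ and a unique signed permutation $w$, their \emph{relative position}, such that
\[
 L^i=\operatorname{span}(v_{i+1},\dots,v_n),\qquad M^i=\operatorname{span}(v_{w(i+1)},\dots,v_{w(n)}).
\]
By Iwahori's theorem, $H_n$ acts on functions on $\mathcal B$, with $\tau_w$ averaging over the flags in relative position $w$. This action commutes with $(\Delta\phi)(L)=\phi(\Delta^{-1}L)$. Write $\mathbf C[\mathcal B]=\bigoplus R^{\xi,\eta}\otimes S^{\xi,\eta}$.
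\begin{definition}
Put $\cF_\Delta=\sum_{\xi,\eta}\tr(\Delta\mid R^{\xi,\eta})\,s_\xi(x)s_\eta(y)$. The scalar product is the one for which the $s_\xi(x)s_\eta(y)$ are orthonormal.
\end{definition}
The $R^{\xi,\eta}$ are the unipotent principal series representations of the isometry group. Their characters are the input to the following theorem; we do not compute them here.
\begin{theorem}\label{thm:B}
For every partition $\lambda$, the number of maximal isotropic subspaces of $V$ with lower indices $\lambda$ is
\[
 \ip{\cF_\Delta,\,h_{n-|\lambda|}(x,y)\,\cG_\lambda},
\]
where $\cG_\lambda$ is given by \eqref{eq:B}.
\end{theorem}
\begin{example}
We have $\cG_{(1)}=zh_1(x)-h_1(y)$ and
\begin{align*}
 \cG_{(2)}&=z\,(qh_2-e_2)(x)-(qh_2-e_2)(y),\\
 \cG_{(1,1)}&=qz^2h_2(x)-zh_1(x)h_1(y)+qh_2(y).
\end{align*}
For $n=2$, the four functions $h_{2-|\lambda|}(x,y)\cG_\lambda$ add up to $(1+z)(1+qz)h_2(x)$. The coefficient is the total number of maximal isotropic subspaces.
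\end{example}

\subsection{Reduction to a trace}
Let $\lambda\vdash N\le n$ have $k$ parts and conjugate $\mu=(\mu_1,\dots,\mu_l)$. Divide $[N]$ into consecutive intervals $B_1,\dots,B_l$ of sizes $\mu_1,\dots,\mu_l$, and put $B_{l+1}=\emptyset$. Let $S_\mu$ be the corresponding Young subgroup. Let $\eps$ be the nonzero idempotent of $H(S_\mu)$ with $\tau_i\eps=\eps\tau_i=\eps$ for all $s_i\in S_\mu$.

Let $D_\lambda$ be the set of signed permutations $w$ of $[N]$ such that each $w(B_j)$ is the union of $B_{j+1}$ and a subset of $-B_1$. It is a single double coset of $S_\mu$. Fix $w_\lambda\in D_\lambda$ whose one-line notation is a shuffle of $(k+1,\dots,N)$ with $(-1,\dots,-k)$, and put
\[
 A_\lambda=r_\lambda\,\eps\,\tau_{w_\lambda}\,\eps\in\widehat H_N.
\]
Let $\eps'\in H_n$ be the idempotent analogous to $\eps$ for the symmetric group on $[n]\setminus[N]$.
\begin{lemma}\label{lem:trace}
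The number of maximal isotropic subspaces with lower indices $\lambda$ is the trace of $z^kq^{\binom k2}A_\lambda\eps'\Delta$ on $\mathbf C[\mathcal B]$.
\end{lemma}
\begin{proof}
The image of $\eps\eps'$ is the space of functions on isotropic flags $L=(L_j)_{j\ge0}$ with $\dim L_j=n-\mu_1-\dots-\mu_j$. Write $L\to M$ if $L_j\cap M_j=L_{j+1}$ for all $j\ge0$. The relation $L\to\Delta L$ says that
\[
 L_j=W\cap\Delta W\cap\dots\cap\Delta^jW=\Delta^jW_{-j},\qquad\text{where }W=L_0.
\]
So we must count the flags with $L\to\Delta L$. Their number is the trace of $\Delta$ composed with the adjacency operator of $\to$.

By induction on $j$, $L\to M$ is equivalent to $L_0\cap M_j=L_{j+1}$ for all $j\ge0$. In terms of the vectors $v_i$, this says that the relative position lies in the double coset $D_\lambda\times S_{n-N}$. The adjacency operator is therefore a multiple of $\eps\tau_{w_\lambda}\eps\eps'$. Applying both to a constant function shows that the multiple is the number of $M$ with $L\to M$.

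To find this number, note that $M_0/L_1$ is a maximal isotropic subspace of $L_1^\perp/L_1$ meeting $L_0/L_1$ trivially. That space has Witt index $k$, so there are $z^kq^{\binom k2}$ choices. For $j\ge1$, $M_j/L_{j+1}$ is a subspace of dimension $\mu_{j+1}$ in $M_{j-1}/L_{j+1}$ meeting $L_j/L_{j+1}$ trivially. These two spaces have dimensions $\mu_j+\mu_{j+1}$ and $\mu_{j+1}$, so there are $q^{\mu_{j+1}^2}\qb{\mu_j}{\mu_{j+1}}$ choices. The product is $z^kq^{\binom k2}r_\lambda$.
\end{proof}
For $\xi\vdash N$ and $a\ne0$, let $S^\xi(a)$ be the $\widehat H_N$-module $S^\xi$ with $\tau_0$ acting by the scalar $a$. The trace of $A_\lambda$ on this module comes from Ram's formula.
\begin{lemma}\label{lem:scalar}
For all $q>0$, $\tr(A_\lambda\mid S^\xi(a))=a^k\ip{G_\lambda,s_\xi}$.
\end{lemma}
\begin{proof}
Let $w\in S_N$ be $w_\lambda$ with its signs erased. Then $w_\lambda=w_0w$ with lengths adding, where $w_0$ negates $1,\dots,k$. A reduced word for $w_0$ has $k$ letters $s_0$, and its other letters lie in $S_\mu$. So $A_\lambda$ acts as $a^kA$, where $A=r_\lambda\eps\tau_w\eps\in H(S_N)$.

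Both sides of the assertion are rational in $q$, so we may take $q$ to be a prime power. The space of functions on complete flags of $\Fq^N$ decomposes as $\bigoplus_\xi R^\xi\otimes S^\xi$ under $\mathrm{GL}_N(\Fq)$ and $H(S_N)$. Counting fixed partial flags and using Young's rule gives $F_g=\sum_\xi\tr(g\mid R^\xi)s_\xi$ for $g\in\mathrm{GL}_N(\Fq)$.

The argument of Lemma~\ref{lem:trace}, with $L_0=M_0=\Fq^N$, shows that $A$ is the adjacency operator of the relation $L_j\cap M_j=L_{j+1}$ $(j\ge1)$, or equivalently $L_1\cap M_j=L_{j+1}$ $(j\ge1)$. Hence $\tr(Ag)$ counts the subspaces $U$ such that $U\cap gU\cap\dots\cap g^{j-1}U$ has codimension $\mu_1+\dots+\mu_j$ for all $j$. Their annihilators are the subspaces with profile $\mu$ under the inverse transpose of $g$. For unipotent $g$ this operator is similar to $g$, so \eqref{eq:ram} gives
\[
 \sum_\xi\ip{F_g,s_\xi}\tr(A\mid S^\xi)=\ip{F_g,G_\lambda}.
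\]
These $F_g$ span the symmetric functions of degree $N$, and the lemma follows.
\end{proof}

\subsection{Value at $q=1/p$}
Put $\rho=\tau_0\tau_1\cdots\tau_{N-1}$ and $c=s_0s_1\cdots s_{N-1}$. The element $c^k=(k+1,\dots,N,-1,\dots,-k)$ has length $kN$, so $\tau_{c^k}=\rho^k$. Write $w_\lambda=c^ku$ with $u\in S_N$. Both $\ell(u)$ and $kN-\ell(w_\lambda)$ count the pairs of letters of $w_\lambda$ in which a negative letter precedes a positive one. Hence $\tau_{c^k}=\tau_{w_\lambda}\tau_{u^{-1}}$. For a reduced word $u=s_{i_1}\cdots s_{i_r}$, this gives
\begin{equation}\label{eq:inverse}
 \tau_{w_\lambda}=\rho^k\,\tau_{i_1}^{-1}\cdots\tau_{i_r}^{-1}.
\end{equation}
The inverses $\tau_i^{-1}$ satisfy the Hecke relations with $q$ replaced by $1/q$. Accordingly, let $q=1/p$ for a prime $p$.

Let $v_1,\dots,v_N$ be the standard basis of $\mathbf Q_p^N$. Normalize Haar measure on $\mathrm{GL}_N(\mathbf Q_p)$ so that $K=\mathrm{GL}_N(\mathbf Z_p)$ has volume $1$. Let $I\subset K$ be the Iwahori subgroup, which preserves each $\operatorname{span}(v_{i+1},\dots,v_N)$ modulo $p$. Let $\eps_I$ be averaging over $I$, and put $[g]=\eps_Ig\eps_I$. Define $\varrho$ by $\varrho v_i=v_{i+1}$ for $i<N$ and $\varrho v_N=pv_1$. We use three standard facts. In them, $\pi_1\times\pi_2$ denotes normalized parabolic induction from $\mathrm{GL}_{N_1}\times\mathrm{GL}_{N_2}$, where $N=N_1+N_2$.
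\begin{enumerate}
\item[(F1)] (Iwahori and Matsumoto \cite{IM}.) The assignments $\rho\mapsto[\varrho]$ and $\tau_i^{-1}\mapsto[s_i]$ for $i\ge1$ identify $\widehat H_N$ with the convolution algebra spanned by the $[g]$. We have $[g][g']=[gg']$ for monomial matrices whose lengths add. In particular $Y_1=[\operatorname{diag}(p,1,\dots,1)]$, and the Bernstein generators are $\theta_i=p^{(N+1)/2-i}\,Y_i$.
\item[(F2)] (Borel \cite{Borel}; see also \cite{BuKu,Jantzen}.) Each simple $\widehat H_N$-module is $\pi^I$ for an irreducible admissible representation $\pi$. Embed $\widehat H_{N_1}\otimes\widehat H_{N_2}$ in $\widehat H_N$ by matching, in order, its Bernstein generators with $\theta_1,\dots,\theta_N$ and its finite Hecke generators with the $\tau_i$ for $i\ne0,N_1$. If $\pi_1,\pi_2$ correspond to simple modules $X_1,X_2$, then $(\pi_1\times\pi_2)^I$ has the same composition factors as the module induced from $X_1\otimes X_2$.
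\item[(F3)] (van Dijk \cite{vD}.) If $\phi$ is locally constant, compactly supported and invariant under conjugation by $K$, then $\tr(\pi_1\times\pi_2)(\phi)=\tr(\pi_1\otimes\pi_2)(\bar\phi)$, where
\[
 \bar\phi(g_1,g_2)=|\det g_1|^{-N_2/2}|\det g_2|^{-N_1/2}\int\phi\begin{pmatrix}g_1&Z\\0&g_2\end{pmatrix}dZ
\]
and the integral matrices $Z$ have total volume $1$.
\end{enumerate}

Let $\cN_\lambda$ be the set of $N\times N$ matrices $g$ over $\mathbf Z_p$ such that $\det g$ has valuation $l(\lambda)$ and the reduction $\bar g$ modulo $p$ is nilpotent of Jordan type $\lambda$. Let $\phi_\lambda$ be its indicator function.
\begin{lemma}\label{lem:padic}
For $q=1/p$ and every admissible representation $\pi$ of $\mathrm{GL}_N(\mathbf Q_p)$,
\[
 \tr(A_\lambda\mid\pi^I)=q^{k(N-k)}\tr\pi(\phi_\lambda).
\]
\end{lemma}
\begin{proof}
Let $L_j\subseteq\mathbf F_p^N$ be spanned by the $v_i$ with $i\notin B_1\cup\dots\cup B_j$, and let $J\subseteq K$ be the stabilizer of this flag. Under (F1), $\eps$ becomes the averaging operator $\eps_J$. By \eqref{eq:inverse}, $A_\lambda=r_\lambda\eps_Jg_\lambda\eps_J$ with $g_\lambda=\varrho^ku$. This is the matrix of the signed permutation $w_\lambda$ with each entry $-1$ replaced by $p$.

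We claim that $Jg_\lambda J$ is the set of integral matrices $g$ such that $\det g$ has valuation $k$ and $\bar gL_j=L_{j+1}$ for all $j\ge0$. This set contains $g_\lambda$ and is a union of double cosets of $J$. By the Bruhat decomposition, each of them contains a monomial matrix whose nonzero entries are powers of $p$. Its reduction has rank $N-k$, so $k$ of these entries are $p$ and the rest are $1$. The conditions $\bar gL_j=L_{j+1}$ then say that the corresponding signed permutation lies in $D_\lambda$. This proves the claim.

Sorting the elements of $\cN_\lambda$ by the flag of images of the powers of $\bar g$ now exhibits $\cN_\lambda$ as a disjoint union of $K$-conjugates of $Jg_\lambda J$. Hence
\[
 \tr\pi(\phi_\lambda)=\operatorname{vol}(\cN_\lambda)\,\tr\pi(\eps_Jg_\lambda\eps_J).
\]

Write $(q)_r=(1-q)\cdots(1-q^r)$. Haar measure is $|\det g|^{-N}/(q)_N$ times additive measure, and $|\det g|=q^k$ on $\cN_\lambda$. By the formula for the order of a centralizer, the proportion of matrices over $\mathbf F_p$ that are nilpotent of type $\lambda$ is $(q)_Nq^{N+2\nn(\lambda)}/\varphi_\lambda(q)$. Among the lifts of a matrix of corank $k$, those whose determinant has valuation $k$ make up the proportion $|\mathrm{GL}_k(\mathbf F_p)|/p^{k^2}=(q)_k$. So by \eqref{eq:r},
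\[
 \operatorname{vol}(\cN_\lambda)=q^{-kN+N+2\nn(\lambda)}\,[k]_q!/[\lambda]!=q^{-k(N-k)}r_\lambda.\qedhere
\]
\end{proof}
\begin{lemma}\label{lem:constant}
For $q=1/p$,
\[
 \bar\phi_\lambda=\sum_{\alpha,\beta}q^{-(k_1N_2+k_2N_1)/2}\,q^{\nn(\lambda)-\nn(\alpha)-\nn(\beta)}d^\lambda_{\alpha\beta}(q)\,\phi_\alpha\otimes\phi_\beta,
\]
summed over $\alpha\vdash N_1$ and $\beta\vdash N_2$ whose lengths $k_1$ and $k_2$ add up to $k$.
\end{lemma}
\begin{proof}
Suppose the block matrix in (F3) lies in $\cN_\lambda$. Then $g_1,g_2,Z$ are integral, and $\bar g_1,\bar g_2$ are nilpotent of some types $\alpha,\beta$ with $k_1+k_2\ge k$. The valuation of $\det g_i$ is at least $k_i$, and these two valuations add up to $k$. So $k_1+k_2=k$, $g_1\in\cN_\alpha$ and $g_2\in\cN_\beta$.

For such $g_1,g_2$, the integral is the proportion of $Z$ modulo $p$ that yield Jordan type $\lambda$. This is the proportion of extension classes of the two $\mathbf F_p[t]$-modules whose middle term has type $\lambda$. For finite $\mathbf F_p[t]$-modules we have $|\mathrm{Ext}^1|=|\mathrm{Hom}|$. So by Riedtmann's formula \cite{Ried}, the proportion is the Hall number $p^{\nn(\lambda)-\nn(\alpha)-\nn(\beta)}f^\lambda_{\alpha\beta}(q)$ times $a_\alpha a_\beta/a_\lambda$, where $a_\kappa=p^{|\kappa|+2\nn(\kappa)}\varphi_\kappa(q)$ is the order of the automorphism group. It remains to use $d^\lambda_{\alpha\beta}=f^\lambda_{\alpha\beta}\varphi_\alpha\varphi_\beta/\varphi_\lambda$ \cite[III.5]{Mac}.
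\end{proof}
\begin{proposition}\label{prop:char}
For all $q,z>0$ and $|\xi|+|\eta|=N$,
\[
 z^kq^{\binom k2}\tr(A_\lambda\mid S^{\xi,\eta})=\ip{\cG_\lambda,s_\xi(x)s_\eta(y)}.
\]
\end{proposition}
\begin{proof}
Put $N_1=|\xi|$ and $N_2=|\eta|$. If either is zero, then $\tau_0$ acts by $1$ or by $-z^{-1}$, and Lemma~\ref{lem:scalar} applies. Assume both are positive. For fixed $z$ both sides are rational in $q$, so it suffices to treat $q=1/p$ for all primes $p$.

By \eqref{eq:JM}, $\theta_i$ has eigenvalue $q^{(1-N)/2+c}$ or $-z^{-1}q^{(1-N)/2+c}$ when $i$ lies in a cell of content $c$ of $\xi$ or of $\eta$ respectively. So the bitableaux with $1,\dots,N_1$ in $\xi$ span an $\widehat H_{N_1}\otimes\widehat H_{N_2}$-submodule $X_1\otimes X_2$, where
\[
 X_1=S^\xi(q^{-N_2/2}),\qquad X_2=S^\eta(-z^{-1}q^{-N_1/2}).
\]
The induced module maps onto the simple module $S^{\xi,\eta}$. Both have dimension $\binom N{N_1}\dim S^\xi\dim S^\eta$, so they are isomorphic. By (F2), we may compute the trace of $A_\lambda$ on $(\pi_1\times\pi_2)^I$, where $\pi_i$ corresponds to $X_i$.

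Lemmas~\ref{lem:padic} and~\ref{lem:scalar}, applied in ranks $N_1$ and $N_2$, give
\begin{align*}
 \tr\pi_1(\phi_\alpha)&=q^{-k_1(N_1-k_1)-k_1N_2/2}\ip{G_\alpha,s_\xi},\\
 \tr\pi_2(\phi_\beta)&=(-z)^{-k_2}q^{-k_2(N_2-k_2)-k_2N_1/2}\ip{G_\beta,s_\eta}.
\end{align*}
Now combine Lemma~\ref{lem:padic}, (F3) and Lemma~\ref{lem:constant}. Since
\[
 k(N-k)-k_1N_2-k_2N_1-k_1(N_1-k_1)-k_2(N_2-k_2)=-2k_1k_2,
\]
we obtain
\[
 \tr(A_\lambda\mid S^{\xi,\eta})=\sum_{\alpha,\beta}(-z)^{-k_2}q^{\nn(\lambda)-\nn(\alpha)-\nn(\beta)-2k_1k_2}d^\lambda_{\alpha\beta}(q)\ip{G_\alpha,s_\xi}\ip{G_\beta,s_\eta},
\]
summed as in Lemma~\ref{lem:constant}. Substitute the definitions of $G_\alpha$ and $G_\beta$, and use $\binom k2-\binom{k_1}2-\binom{k_2}2=k_1k_2$, to arrive at \eqref{eq:B}.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $q$ again be the order of the field. The element $A_\lambda\eps'$ lies in the parabolic subalgebra $H_N\otimes H(S_{n-N})$ of $H_n$. Restriction to this subalgebra has the same multiplicities as for the Weyl groups \cite[\S9.1]{GP}. So the product of $S^{\tilde\xi,\tilde\eta}$ with the trivial module occurs in $S^{\xi,\eta}$ with multiplicity
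\[
 \ip{h_{n-N}(x,y)\,s_{\tilde\xi}(x)s_{\tilde\eta}(y),\,s_\xi(x)s_\eta(y)}.
\]
By Proposition~\ref{prop:char}, the trace of $z^kq^{\binom k2}A_\lambda\eps'$ on $S^{\xi,\eta}$ is $\ip{h_{n-N}(x,y)\cG_\lambda,s_\xi(x)s_\eta(y)}$. Multiply by $\tr(\Delta\mid R^{\xi,\eta})$, sum over $(\xi,\eta)$, and apply Lemma~\ref{lem:trace}.
\end{proof}

\subsection{Regular symplectic transformations}
Let $V$ be symplectic, so that $z=q$. The first corollary is the symplectic form of the main theorem of \cite{PR}.
\begin{corollary}
Suppose $\Delta\in\mathrm{Sp}_{2n}(\Fq)$ is regular diagonal, and $\lambda\vdash N$ has $k$ parts. The number of Lagrangians with profile $(n,\lambda'_1,\lambda'_2,\dots)$ is $2^{n-N}\binom nN(q-1)^{N-k}q^{\nn(\lambda)}$ times
\[
 \sum_{l(\alpha)+l(\beta)=k}(-1)^{l(\beta)}q^{l(\alpha)(1-l(\beta))}\binom N{|\alpha|}d^\lambda_{\alpha\beta}(q)\,b_\alpha(q)\,b_\beta(q).
\]
\end{corollary}
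\begin{proof}
At a regular element of the split torus, the value of a unipotent character is its multiplicity in $\mathbf C[\mathcal B]$ \cite[\S7]{DL}. So $\tr(\Delta\mid R^{\xi,\eta})=\dim S^{\xi,\eta}$, that is, $\cF_\Delta=(p_1(x)+p_1(y))^n$. Apply Theorem~\ref{thm:B} and \eqref{eq:known}.
\end{proof}
\begin{corollary}\label{cor:irr}
Suppose $\Delta\in\mathrm{Sp}_{2n}(\Fq)$ has irreducible characteristic polynomial. For every $\mu\vdash n$, the number of Lagrangians with profile $(n,\mu_1,\mu_2,\dots)$ is given by \eqref{eq:prod}.
\end{corollary}
\begin{proof}
Here $\tr(\Delta\mid R^{\xi,\eta})$ is $(-1)^j$ for $(\xi,\eta)=((n-j),(1^j))$ and zero otherwise; see \cite[Thm.~4.2]{HT}, and compare \cite{Lusztig}. Thus $\cF_\Delta=\sum_j(-1)^jh_{n-j}(x)e_j(y)$.

Let $\lambda=\mu'$ and $k=\mu_1$. The scalar product $\ip{e_{|\beta|},\omega P_\beta}=P_\beta(1)$ is $1$ if $l(\beta)\le1$ and zero otherwise. The term $\beta=\emptyset$ of \eqref{eq:B} contributes $q^{\binom{k+1}2}r_\lambda$. If $l(\alpha)=k-1$, then \eqref{eq:known} and \eqref{eq:r} give
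\[
 \ip{h_{|\alpha|},\omega P_\alpha}=(-1)^{|\alpha|-k+1}q^{-\binom k2}P_\alpha(q,\dots,q^{k-1}).
\]
So the terms with $l(\beta)=1$ contribute
\begin{align*}
 q^{\nn(\lambda)-\binom k2}\sum_{\alpha,\beta}d^\lambda_{\alpha\beta}(q)P_\alpha(q,\dots,q^{k-1})P_\beta(1)
 &=q^{\nn(\lambda)-\binom k2}P_\lambda(1,q,\dots,q^{k-1})\\
 &=q^{\binom{k+1}2-n}r_\lambda.
\end{align*}
The conditions $l(\alpha)=k-1$ and $l(\beta)=1$ are automatic in this sum, because $x_1\cdots x_k$ divides $P_\lambda(x_1,\dots,x_k)$. The total is $(q^n+1)q^{\binom{k+1}2-n}r_\lambda$, which is \eqref{eq:prod}.
\end{proof}
\begin{example}
For $n=4$, the partitions $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ and $(1^4)$ give $q^4+1$ times
\[
 q^6,\qquad q^3(1+q+q^2),\qquad q^3,\qquad q(1+q),\qquad 1.
\]
The sum is $\prod_{i=1}^4(1+q^i)$, the number of Lagrangians in $\Fq^8$.
\end{example}
\begin{remark}
Hayata and Tsushima consider semilinear symplectic maps $\Delta$ whose field automorphism has order $h$, and for which $\Delta^h$ has characteristic polynomial irreducible over the fixed field. By \cite[Thm.~4.2]{HT}, $\cF_\Delta$ is as in the last proof when $h$ is odd, and equals $p_n(x)-p_n(y)$ when $h$ is even. So \eqref{eq:prod} holds for odd $h$. For even $h$, Theorem~\ref{thm:B} and \eqref{eq:known} show that it holds with $q^n+1$ replaced by $(q^n-1)(q^k-(-1)^k)/(q^k-1)$, where $k=\mu_1$. Rectangular $\mu$ gives their two formulas for symplectic splitting subspaces.
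\end{remark}

\begin{thebibliography}{99}
\bibitem{AM} R. Alvarenga and L. Mo\c co, \emph{Hall algebras and Hecke modifications of vector bundles}, arXiv:2506.00186.
\bibitem{BK} P. Baumann and C. Kassel, \emph{The Hall algebra of the category of coherent sheaves on the projective line}, J. Reine Angew. Math. 533 (2001).
\bibitem{BCRR} E. A. Bender, R. Coley, D. P. Robbins and H. Rumsey, \emph{Enumeration of subspaces by dimension sequence}, J. Combin. Theory Ser. A 59 (1992).
\bibitem{Borel} A. Borel, \emph{Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup}, Invent. Math. 35 (1976).
\bibitem{BuKu} C. J. Bushnell and P. C. Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. 77 (1998).
\bibitem{CT} E. Chen and D. Tseng, \emph{The splitting subspace conjecture}, Finite Fields Appl. 24 (2013).
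\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
\bibitem{vD} G. van Dijk, \emph{Computation of certain induced characters of $p$-adic groups}, Math. Ann. 199 (1972).
\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.
\bibitem{HT} T. Hayata and T. Tsushima, \emph{Semilinear symplectic splitting subspaces and self-adjoint matrix atoms}, arXiv:2612.01576.
\bibitem{IM} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES 25 (1965).
\bibitem{Jantzen} C. Jantzen, \emph{On the Iwahori--Matsumoto involution and applications}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).
\bibitem{Lusztig} G. Lusztig, \emph{Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976).
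\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Mac2} I. G. Macdonald, \emph{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. 45 (2000).
\bibitem{MH} C. Martin and R. Hermann, \emph{Applications of algebraic geometry to systems theory: the McMillan degree and Kronecker indices of transfer functions as topological and holomorphic system invariants}, SIAM J. Control Optim. 16 (1978).
\bibitem{PR} A. Prasad and S. Ram, \emph{Set partitions, tableaux, and subspace profiles under regular diagonal matrices}, arXiv:2112.00479.
\bibitem{Ram1} S. Ram, \emph{Subspace profiles over finite fields and $q$-Whittaker expansions of symmetric functions}, arXiv:2309.16607.
\bibitem{Ram2} S. Ram, \emph{Enumerating matrices with prescribed entries in an adjoint orbit}, arXiv:2606.27497.
\bibitem{RS} S. Ram and M. J. Schlosser, \emph{Diagonal operators, $q$-Whittaker functions and rook theory}, arXiv:2309.06401.
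\bibitem{Ried} C. Riedtmann, \emph{Lie algebras generated by indecomposables}, J. Algebra 170 (1994).
\end{thebibliography}
\end{document}
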